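\documentclass[11pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb}
\renewcommand{\vec}{\mathbf}
\newcommand{\eps}{\boldsymbol{\varepsilon}}
\newcommand{\btau}{\boldsymbol{\tau}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\bchi}{\boldsymbol{\chi}}
\newcommand{\Tb}{T_{\mathrm b}}
\newcommand{\Tw}{T_{\mathrm w}}
\newcommand{\ab}{\vec a_{\mathrm b}}
\newcommand{\aw}{\vec a_{\mathrm w}}
\newcommand{\chib}{\chi_{\mathrm b}}
\newcommand{\E}{\mathsf E}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}

\title{Exact correlations of non-affine strain near flat and rough walls\\
in a 3D continuum model of a glass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Correlations of non-affine shear strain near a hard wall are derived for a
three dimensional elastic solid driven by independent local events. For a flat
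wall, a closed form is obtained at all distances and Poisson ratios. In an
incompressible solid, the wall exactly doubles the $1/r^3$ tail, whatever the
tensorial character of the events. For shear events, elasticity alone lowers the
strain amplitude, and a sum rule ties this decrease to a broadening of the
normalized correlation function. The tail is then determined for a wall of
arbitrary bounded roughness, covered by an arbitrarily heterogeneous layer. On
average, the interface enters through only two measurable numbers. A sufficiently
inactive layer reverses the sign of the tail.
\end{abstract}

\section{Introduction}

A glass under shear flows by localized rearrangements~\cite{Argon}. Each of them
strains its surroundings like an Eshelby inclusion~\cite{Eshelby}, and the
associated propagator is the basic ingredient of elasto-plastic
models~\cite{Review}. In the bulk, the resulting long range correlations are well
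documented. They are seen in sheared colloids~\cite{Chikkadi}, and theories exist
for the strain in quiescent systems~\cite{Illing,Quiescent}, for the response of
solids with random moduli~\cite{DiDonna} and for the inherent
stress~\cite{Lemaitre,DeGiuli}. It has also been stressed that a correlation
function must be distinguished from a response field~\cite{Wittmer}.

Much less is known near a boundary. The closest work is the molecular dynamics
(MD) study of Hassani, Engels and Varnik~\cite{HEV}. They found that normalized
strain correlations decay more slowly near a rough wall, while the strain
amplitude drops. The first effect was matched, with a fitted length, to the
numerically computed field of a single inclusion. The second was ascribed to
tighter cages at the molecular scale. On the analytic side, the response to
\emph{one} source near a flat wall is known in two~\cite{Picard,Nicolas} and
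three dimensions~\cite{Rongved,Blake,Walpole,Menzel}. Thermal stress correlations
at flat walls have been calculated for fluids~\cite{Monahan}, and the average
stiffening of a disordered solid near a rigid surface has recently been
described~\cite{Babin}. These works do not give the strain correlations produced
by many non-thermal events, nor their dependence on the structure of the
interface.

This letter solves that problem for independent events in a linear elastic
medium. We first obtain the entire correlation function near a flat wall,
Eq.~\eqref{eq:C}, and the factor by which the wall enhances its tail. For events
aligned with the shear, the function is not proportional to the field of an
inclusion, although the two are enhanced by similar factors. We then show that the
two wall effects reported in~\cite{HEV} are linked by a sum rule,
Eq.~\eqref{eq:sum}. Finally, the assumptions of a flat wall and of uniform
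properties next to it are removed. The outcome, Eq.~\eqref{eq:law}, involves no
expansion in the roughness or in the elastic contrast. All results are analytic.

\section{Method}

\subsection{Model}
The solid is bonded to a rigid wall and is sheared in the $xz$-plane. Until the
section on rough walls, it is homogeneous and isotropic and fills $z>0$. Positions
are written as $\vec r=(\vec x,z)$. Let $\vec u$ be the displacement during a
fixed strain interval minus its average over the events, and let $\btau$ be the
fluctuating part of the eigenstress released by these events. Then
\begin{equation}
\nabla\cdot\boldsymbol\sigma=0,\qquad
\boldsymbol\sigma=\E:\eps(\vec u)-\btau,\qquad
\vec u=0\ \text{on the wall},
\label{eq:model}
\end{equation}
where $\eps(\vec u)$ is the symmetrized gradient and $\E$ the stiffness tensor.
The shear modulus is the unit of stress. The Poisson ratio, $0\le\nu\le1/2$,
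enters via
\[
\kappa=3-4\nu,\qquad \beta=\frac{2}{\kappa+1},\qquad
K=\frac{7-\kappa}{3(\kappa-1)},
\]
$K$ being the bulk modulus. The incompressible case is the limit $\kappa\to1$.

We study the non-affine shear strain $\gamma=2\varepsilon_{xz}$ in a plane at
height $h$. As in~\cite{HEV}, the correlation
$\langle\gamma(\vec x,h)\gamma(\vec 0,h)\rangle$ is averaged over the direction of
$\vec x$. The result is denoted by $C(r,h)$, with $r=|\vec x|$. Where needed,
$\gamma$ is coarse-grained with a smooth, normalized and spherically symmetric
function $\Phi$ supported within a radius $w$. We then write $\gamma_\Phi$ and
$C_\Phi$.

\subsection{Statistics of events}
The events are taken to be point-like and uncorrelated,
\begin{equation}
\langle\tau_{ij}(\vec r)\tau_{kl}(\vec r')\rangle
=\Sigma_{ijkl}\,\delta(\vec r-\vec r').
\label{eq:noise}
\end{equation}
Superpositions of this kind are familiar in the bulk~\cite{DiDonna,Caroli}. No
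Gaussian statistics is assumed, and the covariance $\Sigma$ is arbitrary. We write
$\Sigma[e]=e^*:\Sigma:e$ for a symmetric tensor $e$, the star denoting complex
conjugation, and set $\chib=\Sigma_{xzxz}$. Three cases, each normalized to
$\chib=1$, will be evaluated explicitly:
\begin{equation}
\Sigma_{\rm al}[e]=|2e_{xz}|^2,\qquad
\Sigma_{\rm ra}[e]=2|\mathrm{dev}\,e|^2,\qquad
\Sigma_{\rm th}[e]=\E[e]=2|\mathrm{dev}\,e|^2+K|\mathrm{tr}\,e|^2 .
\label{eq:cases}
\end{equation}
They describe shear events aligned with the drive, shear events of random
orientation, and thermal fluctuations obeying equipartition.

\subsection{Reciprocal field}
Consider fields proportional to $e^{i\vec k\cdot\vec x}$ and define
\[
\vec n=\vec k/k,\quad c=n_x,\quad \bxi=i\vec n-\vec e_z,\quad
\zeta=kz,\quad \eta=kh,\quad d=|\zeta-\eta|,\quad t=2\eta .
\]
The decaying solution of Navier's equation with the value $\vec a$ at $z=0$ is the
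classical one,
\begin{equation}
\vec V[\vec a](\zeta)
=e^{-\zeta}\Big[\vec a+\frac{\zeta}{\kappa}\,\bxi\,(\bxi\cdot\vec a)\Big].
\label{eq:V}
\end{equation}
It is convenient to use $\psi_0(\zeta)=e^{-\zeta}$ and
$\psi_1(\zeta)=(1-2\zeta)e^{-\zeta}$, which obey
$\int_0^\infty\psi_m\psi_n\,d\zeta=\delta_{mn}/2$. Since $\bxi\cdot\bxi=0$,
differentiation of Eq.~\eqref{eq:V} gives
\begin{equation}
\frac{2\varepsilon_{xz}}{k}
=(ica_z-a_x)\psi_0+\frac{ic}{\kappa}(\bxi\cdot\vec a)\psi_1,\qquad
\frac{\mathrm{tr}\,\eps}{k}=\frac{\kappa-1}{\kappa}(\bxi\cdot\vec a)\psi_0 .
\label{eq:Vstrain}
\end{equation}
The traction at $z=0$ is $\boldsymbol\sigma\vec e_z=-kZ\vec a$, with
\begin{equation}
Z=1+\frac{\vec n\vec n+\vec e_z\vec e_z}{\kappa}
+i\,\frac{\kappa-1}{\kappa}(\vec e_z\vec n-\vec n\vec e_z).
\label{eq:Z}
\end{equation}

We need the decaying solution $\vec v$ which vanishes at the wall and jumps by
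$\vec e_x$ across $z=h$, its traction being continuous there. It reads
\begin{equation}
\vec v=\vec V[\aw](\zeta)+
\begin{cases}\vec V[\ab](d),& z>h,\\ -\vec V[\ab](d)^*,& z<h,\end{cases}
\label{eq:v}
\end{equation}
with
\[
\ab=\tfrac12\big[\vec e_x-i(1-\beta)c\,\vec e_z\big],\qquad
\aw=\vec V[\ab](\eta)^* .
\]
Indeed, the jump is $\ab+\ab^*=\vec e_x$. The second term of Eq.~\eqref{eq:v} has
complex conjugate strains at equal distances above and below the plane, and its
traction is continuous because $Z\ab$ is real. This term is the bulk solution. The
first term cancels it at $z=0$.

Inserting $\bxi\cdot\ab=i\kappa\beta c/2$ and
$\bxi\cdot\aw=i\beta c\,\psi_1(\eta)/2$ into Eq.~\eqref{eq:Vstrain}, one finds
$2\varepsilon_{xz}(\vec v)=-kg$ and
$\mathrm{tr}\,\eps(\vec v)=ikc(1-\beta)\Theta$, where
\begin{align}
g(\zeta,\eta)&=p\,\psi_0(d)+q\,\psi_1(d)
+e^{-\eta}\big[p'\psi_0(\zeta)+q'\psi_1(\zeta)\big],\label{eq:g}\\
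\Theta(\zeta,\eta)&=\mathrm{sgn}(\zeta-\eta)\,\psi_0(d)
+\psi_1(\eta)\psi_0(\zeta)/\kappa,\label{eq:Theta}
\end{align}
and
\[
p=\frac{1-(1-\beta)c^2}{2},\qquad q=\frac{\beta c^2}{2},\qquad
p'=1-p,\qquad q'=\frac{q(1-t)}{\kappa}.
\]

The field $\vec v$ yields the strain by Betti's reciprocity argument. Integration
by parts on both sides of $z=h$ gives
$\int\eps(\vec v)^*:\boldsymbol\sigma\,dz=-\sigma_{xz}(h)$ and
$\int\eps(\vec v)^*:\E:\eps(\vec u)\,dz=0$. As $\gamma=\sigma_{xz}+\tau_{xz}$,
\begin{equation}
\gamma(\vec k,h)=\tau_{xz}(\vec k,h)
+\int_0^\infty\eps(\vec v)^*:\btau(\vec k,z)\,dz .
\label{eq:recip}
\end{equation}

\section{Strain correlations close to a flat wall}

Multiplying Eq.~\eqref{eq:recip} by its conjugate at a height $h'$ and averaging,
one obtains the contact term $\chib\delta(h-h')$, two cross terms and an integral.
For $h'\to h$, the last three add up to
\begin{equation}
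D(\vec k,h)=2\,\mathrm{Re}\,[\Sigma:\eps(\vec v)]_{xz}\big|_{z=h}
+\int_0^\infty\Sigma[\eps(\vec v)]\,dz .
\label{eq:D}
\end{equation}
Here we have omitted a term due to the jump of $\eps(\vec v)$ at $z=h$. This jump
is imaginary and linear in $\vec k$, so that it contributes only at $\vec x=0$.
For $r>0$, the correlation is thus the inverse Fourier transform of $D$. The first
term of Eq.~\eqref{eq:D} stems from events at one of the two observation points,
the second from all other events.

The strain of the bulk term in Eq.~\eqref{eq:v} is $ke^{-d}$ times a linear
function of $d$. That of the wall term is $ke^{-\zeta-\eta}$ times a function
linear in each of $\zeta$ and $\eta$. For every $\Sigma$, integration therefore
leads to
\begin{equation}
D=k\big[-B(\vec n)+e^{-t}F(t,\vec n)\big],
\label{eq:DF}
\end{equation}
with a polynomial $F$ of degree at most four in $t$. Let a bar denote the average
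over $\vec n$, and write $\Tb=\overline B$ and $\overline F=\sum_nF_nt^n$. Repeated
differentiation of $\int_0^\infty e^{-2kh}J_0(kr)\,dk=1/R$ with respect to $h$ then
gives
\begin{equation}
\boxed{\;2\pi\,C(r,h)=\frac{\Tb}{r^3}
+\frac{1}{R^3}\sum_{n=0}^{4}(n+2)!\,F_n\,X^nP_{n+2}(X)\;}
\label{eq:C}
\end{equation}
where $R=\sqrt{r^2+4h^2}$, $X=2h/R$, and $P_n$ are the Legendre polynomials. The
product $2\pi r^3C$ depends only on $r/h$. It passes from the bulk value $\Tb$ at
$r\ll h$ to the wall value $\Tw=\Tb-F_0$ at $r\gg h$. In particular, every layer
feels the wall at sufficiently large separations.

For an incompressible solid, $\Tw$ follows without any integration. In this case
$\ab=\vec e_x/2$, whereas Eq.~\eqref{eq:v} reduces to $\vec V[\vec e_x]$ for
$h\to0$. The strain of the bulk solution is hence half that of the wall solution
above the plane, and the conjugate of this half below it. In the bulk, the first
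term of Eq.~\eqref{eq:D} acquires a factor $1/2$ and the second a factor
$1/4+1/4$. Consequently $D(\vec k,0)=2D(\vec k,\infty)$, and
\begin{equation}
\Tw=2\,\Tb\qquad\text{for }\nu=1/2\text{ and every }\Sigma .
\label{eq:two}
\end{equation}
The doubling holds in each direction separately. It also survives if the shear
modulus is replaced by an invertible linear memory operator, as in a Maxwell
medium, where local stress induces further relaxation. Applying the inverse
operator restores Eq.~\eqref{eq:model}, with a redefined pressure and a source
which is still uncorrelated in space.

We now evaluate $B$ and $F$ for the cases~\eqref{eq:cases} at general $\nu$. In the
thermal case, integration by parts gives $\int\E[\eps(\vec v)]\,dz=kg(\eta,\eta)$.
Thus $D=-kg(\eta,\eta)$, or
\begin{equation}
B_{\rm th}=p+q,\qquad F_{\rm th}=-p'-q'(1-t).
\label{eq:Fth}
\end{equation}
For random orientations, one subtracts $K\int|\mathrm{tr}\,\eps(\vec v)|^2dz$ from
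this $D$. Equation~\eqref{eq:Theta} yields $\int_0^\infty\Theta^2d\zeta=1+e^{-t}Q$
with $Q=(2\kappa+1)(1-t)^2/(2\kappa^2)-1/2$. Hence
\begin{equation}
B_{\rm ra}=B_{\rm th}+Jc^2,\qquad F_{\rm ra}=F_{\rm th}-Jc^2Q,\qquad
J=\frac{(7-\kappa)(\kappa-1)}{3(\kappa+1)^2}.
\label{eq:Fra}
\end{equation}
For aligned events, $D/k=-2g(\eta,\eta)+\int_0^\infty g^2d\zeta$. The bulk part
$g_{\rm b}=p\psi_0(d)+q\psi_1(d)$ satisfies
\begin{gather*}
\int_0^\infty g_{\rm b}^2\,d\zeta=p^2+q^2-\tfrac12e^{-t}\big[(p-qt)^2+q^2\big],\qquad
\int_0^\infty g_{\rm b}\,\psi_n(\zeta)\,d\zeta=e^{-\eta}I_n,\\
I_0=\frac p2(1+t)+\frac q4\,t(2-t),\qquad
I_1=-\frac p4\,t^2+\frac q2\Big(1+t-t^2+\frac{t^3}{6}\Big),
\end{gather*}
as is seen by splitting the integrals at $\zeta=\eta$. It follows that
$B_{\rm al}=2(p+q)-p^2-q^2$ and
\begin{equation}
F_{\rm al}=2F_{\rm th}+2p'I_0+2q'I_1
+\tfrac12\big[p'^2+q'^2-(p-qt)^2-q^2\big].
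\label{eq:Fal}
\end{equation}
The angular average amounts to $c^2\to1/2$ and $c^4\to3/8$. For example, at
$\nu=1/2$ one has $64\overline F_{\rm al}=-74+90t-52t^2+11t^3-t^4$, so that
\begin{equation}
2\pi C=\frac{37}{32r^3}
+\frac{74-1500X^2+8730X^4-21735X^6+24570X^8-10395X^{10}}{64R^3}.
\label{eq:example}
\end{equation}

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{2.1}
\begin{tabular}{lccc}
\hline
Events & $\Tb$ & $\Tw$ & $\Tw/\Tb$ at $\nu=1/4$\\
\hline
aligned & $\dfrac{13\kappa^2+86\kappa+49}{32(\kappa+1)^2}$
& $\dfrac{24\kappa^2+16\kappa-3}{16\kappa^2}$ & $375/182\approx2.06$\\
random & $\dfrac{\kappa^2+34\kappa+1}{12(\kappa+1)^2}$
& $\dfrac{11\kappa^2+14\kappa-7}{12\kappa^2}$ & $585/292\approx2.00$\\
thermal & $\dfrac{\kappa+5}{4(\kappa+1)}$
& $\dfrac{2\kappa+1}{2\kappa}$ & $15/7\approx2.14$\\[1ex]
\hline
\end{tabular}
\caption{Coefficients of the tail $C=T/(2\pi r^3)$ in the bulk and at a flat wall.
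The value $\nu=1/4$ is the one used for the continuum calculations in~\cite{HEV}.}
\label{tab}
\end{table}

The tail coefficients are collected in Table~\ref{tab}. For all $0\le\nu\le1/2$
they obey\footnote{After clearing denominators, the lower and upper bounds read
$\kappa^2(233\kappa^2-354\kappa+129)+200\kappa>60$ and
$\kappa^3(218-53\kappa)+25\kappa^2+18\ge60\kappa$ for aligned events. For random
ones, they read $\kappa^2(91\kappa^2-286\kappa+301)>70$ and
$\kappa^2(130\kappa-26\kappa^2-89)+21\ge0$. On $1\le\kappa\le3$, the four brackets
are at least $8$, $59$, $76$ and $15$, which suffices. The thermal bounds follow
from $(\kappa-1)^2\ge0$ and $(3-\kappa)(5\kappa-2)\ge0$.}
\begin{equation}
19/10<\Tw/\Tb\le7/3 .
\label{eq:bounds}
\end{equation}
Since the entries are positive and $D$ is linear in $\Sigma$, the same bounds hold
for any mixture of the three types of events. An enhancement close to two is thus
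not restricted to incompressible solids.

\section{Comparison with a pre-sheared inclusion}

A small inclusion at height $h$ is a point source of $\tau_{xz}$. By
Eq.~\eqref{eq:recip}, its strain field $G$ within the same plane is the inverse
transform of $-kg(\eta,\eta)$. This is the known half-space
propagator~\cite{Rongved,Walpole,Menzel} in the present notation. It coincides
with the thermal correlation function, as equipartition requires. For aligned
events, however, $F_{\rm al}$ contains the term $-q^2t^4/(6\kappa)$, whereas
$F_{\rm th}$ is quadratic. The correlation function is therefore not a multiple of
the angle-averaged propagator $\overline G$, for any value of $\nu$.

The difference is easily missed in the tails. For aligned events at $\nu=1/4$,
Table~\ref{tab} gives $C/\overline G=13/8$ in the bulk and $25/16$ at the wall.
These numbers differ by only 4\%, and a common prefactor of a $1/r^3$ law can be
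absorbed into a rescaling of length. In~\cite{HEV}, the inclusion field was
evaluated along the $x$-axis. There, the symbols $-k$ and $-kc^2$ transform into
$1/(2\pi r^3)$ and $2/(2\pi r^3)$, so that $2\pi r^3G$ passes from $2\beta-1/2$ to
$1+2/\kappa$. At $\nu=1/4$ this is an enhancement by $2.4$, against $2.06$ for the
correlations. An approximate collapse with one fitted length, as reported
in~\cite{HEV}, is thus to be expected, but it is not an identity.

\section{Strain amplitude}

The wall term in Eq.~\eqref{eq:C} stays finite at $r=0$. Its extension to two
different heights has the symbol $ke^{-k(h+h')}$ times a polynomial in $kh$ and
$kh'$. It is therefore smooth and homogeneous of degree $-3$, and coarse-graining
changes it only by $O(w^2/h^5)$. Integration of Eq.~\eqref{eq:DF} over $\vec k$
gives, for $h\gg w$,
\begin{equation}
C_\Phi(0,h)-C_\Phi(0,\infty)=\frac{\overline Y}{8\pi h^3}+O(w^2/h^5),\qquad
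Y=\frac12\int_0^\infty t^2e^{-t}F\,dt .
\label{eq:amp}
\end{equation}
To obtain $Y$, one replaces $t,t^2,t^3,t^4$ in $F$ by $3,12,60,360$. With
$\Delta=1/2-p\ge0$, this gives
\begin{gather*}
Y_{\rm th}=-p'-\frac{7q}{\kappa},\qquad
Y_{\rm ra}=Y_{\rm th}-Jc^2\,\frac{14\kappa+7-\kappa^2}{2\kappa^2},\\
Y_{\rm al}=-\Delta(1+4\Delta+6q)-\frac{(2+24\Delta)q}{\kappa}
-q^2\,\frac{13\kappa^2+26\kappa-7}{2\kappa^2}.
\end{gather*}
No term is positive, and $\overline Y<0$ in all three cases. The wall thus lowers
the amplitude as $h^{-3}$ even if the events are exactly the same as in the bulk.
This elastic contribution comes in addition to any change of the cages. Its sign
depends on the type of event: for purely dilatational sources,
$F=(1-\beta)^2c^2Q$, and $\overline Y>0$ whenever $\nu<1/2$.

Amplitude and range of the correlations cannot vary independently. Apart from
$\chib\delta(h-h')$, all terms in the spectrum of Eq.~\eqref{eq:recip} are $O(k)$
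at small $k$. The limit $k\to0$ therefore yields, for every $\Sigma$ and every
$h>w$,
\begin{equation}
C_\Phi(0,h)\,S(h)=\chib\int\rho(z)^2dz,\qquad
S(h)=\int\frac{C_\Phi(r,h)}{C_\Phi(0,h)}\,d^2x ,
\label{eq:sum}
\end{equation}
where $\rho(z)=\int\Phi\,d^2x$. The right hand side of the first equation does not
depend on $h$. If the wall reduces the amplitude by some factor, it increases the
area $S$ under the normalized correlation function by precisely that factor. As a
check, the plane integral of the wall term in Eq.~\eqref{eq:example} is
proportional to $74-500+1746-3105+2730-945=0$. (When the layer average is
subtracted in a finite box, the integral is to be read as the $k\to0$
extrapolation of the spectrum.)

\section{Rough walls}

A wall made of frozen particles is not flat, and it alters both the
moduli~\cite{Babin} and the dynamics~\cite{HEV} in its vicinity. We therefore allow
for a layer $0<z<\ell$ in which the wall has an arbitrary shape, $\E(\vec r)$ is
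any bounded and uniformly positive stiffness, and $\Sigma(\vec r)$ is any bounded
covariance. Above the layer, the bulk values apply, with $\nu<1/2$. We choose
$\ell$ large enough for the wall and the coarse-graining volumes to lie strictly
below it. The height $h$ is fixed and is dropped from the notation.

Two vectors characterize an observation point. The component $m_j(\vec x)$ is the
strain $\gamma_\Phi(\vec x)$ caused by a uniform unit force per area, applied to
the plane $z=\ell$ in the direction $j$. The vector
$\bchi(\vec x)=\int\langle\gamma_\Phi(\vec x)\,\vec u(\vec x',\ell)\rangle\,d^2x'$
is the covariance of the local strain with the integrated displacement of that
plane. The bulk is described by the kernels $\Lambda$ and $\Lambda_\Sigma$ with
symbols $kZ(\vec n)$ and $kH(\vec n)$, where
$k\,\vec a^*\cdot H\vec a=\int_0^\infty\Sigma[\eps(\vec V[\vec a])]\,dz$. Away from
the origin, both kernels are smooth and homogeneous of degree $-3$. We show below
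that, for \emph{each individual wall} and $r=|\vec x-\vec y|\to\infty$,
\begin{equation}
\langle\gamma_\Phi(\vec x)\gamma_\Phi(\vec y)\rangle
=\vec m(\vec x)\cdot\Lambda_\Sigma\,\vec m(\vec y)
-\bchi(\vec x)\cdot\Lambda\,\vec m(\vec y)
-\vec m(\vec x)\cdot\Lambda\,\bchi(\vec y)+O(r^{-4}\ln r),
\label{eq:quenched}
\end{equation}
the kernels being evaluated at $\vec x-\vec y$. The error, and bounds on $\vec m$
and $\bchi$, depend only on $\ell$, $\Phi$ and the bounds on $\E$ and $\Sigma$.

Now let the layer be drawn from an ensemble which obeys common bounds and is
stationary and mixing under translations along the wall. Suppose that its shape and
moduli are statistically invariant under $x\to-x$. Under this reflection, $\gamma$
and a force along $x$ change sign, while forces along $y$ and $z$ do not. The
average of $\vec m$ is therefore $m\,\vec e_x$. Let $\chi$ be the average of
$\chi_x$. By mixing, the averages of the products in Eq.~\eqref{eq:quenched}
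factorize as $r\to\infty$. The angular means of the kernels are
$-\overline Z/(2\pi r^3)$ and $-\overline H/(2\pi r^3)$. According to
Eq.~\eqref{eq:Z}, $\overline Z$ is diagonal with
$\overline Z_{xx}=1+1/(2\kappa)$. Hence $2\pi r^3C_\Phi$ tends to
$2\overline Z_{xx}m\chi-\overline H_{xx}m^2$. On the other hand, Eq.~\eqref{eq:D}
at $h=0$ states that $\Tw=2\overline Z_{xx}\chib-\overline H_{xx}$. Eliminating
$\overline H_{xx}$, we arrive at
\begin{equation}
\boxed{\;\lim_{r\to\infty}2\pi r^3\,C_\Phi(r,h)
=m^2\,\Tw+\Big(2+\frac1\kappa\Big)\,m\,\big(\chi-m\chib\big).\;}
\label{eq:law}
\end{equation}
All details of the interface are contained in $m(h)$, the mean shear compliance at
height $h$ relative to the bulk, and in $\chi(h)$. Both can be measured without
fitting the tail.

The derivation of Eq.~\eqref{eq:quenched} takes three steps. The reduction to a
layer by a Dirichlet-to-Neumann operator is borrowed from the theory of wall
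laws~\cite{GVM}. Related expansions of Green functions above bumpy boundaries are
found in~\cite{KP}, and the last step adapts the principle that a convolution of
heavy tails is dominated by one long jump~\cite{CNW}.

\subsection{Reduction to the layer}
Let $\mathcal V$ be the closure, in the Sobolev space $H^1$ of the layer, of the
smooth displacement fields vanishing near the wall and inside it. Continue each
such field to $z>\ell$ by means of Eq.~\eqref{eq:V}. The elastic energy of the whole
solid then defines the symmetric bilinear form
\[
\A(\vec u,\vec u')=\int_{z<\ell}\eps(\vec u):\E:\eps(\vec u')\,d^3r
+\int\vec u(\vec x,\ell)\cdot(\Lambda*\vec u')(\vec x,\ell)\,d^2x .
\]
Let $\B$ be the same form with $\Sigma$ and $\Lambda_\Sigma$ in place of $\E$ and
$\Lambda$. Both are bounded on $\mathcal V$ by the trace theorem, since their
symbols are $O(k)$. Moreover, $\A$ is coercive. This follows from the inequalities
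of Korn and Poincar\'e for fields vanishing at $z=0$, whose constants do not depend
on the shape of the wall.

Write $f_{\vec x}(\vec u)$ for the coarse-grained shear strain of $\vec u$ at
$(\vec x,h)$. For small complex $s$, put $\A_s=\A+s\B$ and define $\vec W_{\vec x}$
by $\A_s(\vec W_{\vec x},\cdot)=f_{\vec x}$. At $s=0$, reciprocity gives
$\gamma_\Phi(\vec x)=\int\eps(\vec W_{\vec x}):\btau\,d^3r$. Together with
Eq.~\eqref{eq:noise} and $\partial_s\A_s^{-1}=-\A_s^{-1}\B\A_s^{-1}$, this implies
\begin{equation}
\langle\gamma_\Phi(\vec x)\gamma_\Phi(\vec y)\rangle
=\B(\vec W_{\vec x},\vec W_{\vec y})\big|_{s=0}
=-\partial_sf_{\vec x}(\vec W_{\vec y})\big|_{s=0}.
\label{eq:deriv}
\end{equation}
The same argument applies if one of the two strains is replaced by a displacement
on the plane $z=\ell$. The vector
$\vec M_{\vec x}(s)=\int\vec W_{\vec x}(\vec x',\ell)\,d^2x'$ therefore satisfies
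$\partial_s\vec M_{\vec x}(0)=-\bchi(\vec x)$, while
$\vec M_{\vec x}(0)=\vec m(\vec x)$ by the symmetry of $\A$. The convergence of
these integrals follows from the next step.

\subsection{Decay of the response}
We use the operator-valued version of Jaffard's lemma~\cite{Jaffard}, as given in
Corollary~4.5 of~\cite{KB}. Let $\mathcal H$ be a Hilbert space. The matrices
indexed by $i,j\in\mathbb Z^2$, whose entries are operators on $\mathcal H$ with
norms $O((1+|i-j|)^{-\alpha})$, form a Banach algebra if $\alpha>2$. If such a
matrix is invertible on $\ell^2(\mathbb Z^2;\mathcal H)$, its inverse belongs to
the same algebra.

Take a partition of unity $\theta_i(\vec x)=\theta(\vec x-i)$, with $\theta$ smooth
and compactly supported. Let $\mathcal V_i\subset\mathcal V$ consist of the fields
supported in the column above the support of $\theta_i$. These spaces are separable
and infinite dimensional, so they can be identified with one $\mathcal H$. The maps
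$\mathcal J\vec u=(\theta_i\vec u)_i$ and $\mathcal S(\vec u_i)_i=\sum_i\vec u_i$
between $\mathcal V$ and $\bigoplus_i\mathcal V_i$ are bounded, and
$\mathcal{SJ}=1$. On $\bigoplus_i\mathcal V_i$, consider
\[
\hat\A_s(U,U')=\A_s(\mathcal SU,\mathcal SU')
+(U-\mathcal{JS}U,\;U'-\mathcal{JS}U'),
\]
where the last term is the scalar product. The decomposition
$U=\mathcal{JS}U+(U-\mathcal{JS}U)$ shows that $\hat\A_0$ is coercive, hence
invertible. Distant columns are coupled only by $\Lambda+s\Lambda_\Sigma$, so that
the blocks of $\hat\A_s$ decay with $\alpha=3$. By the lemma, so do those of
$\hat\A_0^{-1}$. This bound is uniform over all admissible layers, for otherwise
the direct sum of a sequence of layers with diverging bounds would contradict the
lemma. A Neumann series in the algebra extends the bound, analytically in $s$, to a
disc $|s|\le s_0$.

Since $\mathcal{SJ}=1$, the vector $U=\mathcal J\vec W_{\vec x}$ solves
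$\hat\A_s(U,U')=f_{\vec x}(\mathcal SU')$. The right hand side involves only a
bounded number of columns around $\vec x$. Thus, uniformly on the disc,
\begin{equation}
\|\theta_i\vec W_{\vec x}\|_{H^1}\le\text{const}\times(1+|i-\vec x|)^{-3}.
\label{eq:decay}
\end{equation}

\subsection{Far field}
Let $N_i=1$ if $i$ is closer to $\vec x$ than to $\vec y$, and $N_i=0$ otherwise.
For large $r$, the locality of the two probes gives
$f_{\vec x}(\sum_jN_j\theta_j\vec W_{\vec y})=f_{\vec x}(\vec W_{\vec y})$ and
$f_{\vec y}(\sum_iN_i\theta_i\vec W_{\vec x})=0$. Expressing both relations through
$\A_s$ and subtracting, we obtain the exact identity
\begin{equation}
f_{\vec x}(\vec W_{\vec y})=\sum_{i,j}(N_j-N_i)\,
\A_s(\theta_i\vec W_{\vec x},\theta_j\vec W_{\vec y}).
\label{eq:jump}
\end{equation}
By Eq.~\eqref{eq:decay}, each term is bounded by a constant times
\[
(1+|\vec x-i|)^{-3}\,(1+|i-j|)^{-3}\,(1+|j-\vec y|)^{-3}.
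\]
Call a pair dominant if $|\vec x-i|\le r/4$ and $|j-\vec y|\le r/4$. In any other
pair with $N_i\ne N_j$, at least two of the three distances are $r/4$ or larger.
For instance, $|\vec x-i|\le r/4$ forces $N_i=1$ and $N_j=0$, whence
$|j-\vec x|\ge r/2$ and $|i-j|\ge r/4$. One of the two long distances gives a
factor $O(r^{-3})$, the sum over the second gives $O(r^{-1})$, and the remaining
sum converges. These pairs contribute $O(r^{-4})$.

In a dominant pair, $N_j-N_i=-1$ and only the kernel couples the two columns. It
may be replaced by its value at $\vec x-\vec y$, with an error of order
$r^{-4}(1+|\vec x-i|+|j-\vec y|)$. Summed with the weights~\eqref{eq:decay}, this
error is $O(r^{-4}\ln r)$. The integrals of $\vec W_{\vec x}$ and $\vec W_{\vec y}$
which remain differ from $\vec M_{\vec x}$ and $\vec M_{\vec y}$ by $O(1/r)$.
Therefore
\[
f_{\vec x}(\vec W_{\vec y})=-\vec M_{\vec x}(s)\cdot
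(\Lambda+s\Lambda_\Sigma)(\vec x-\vec y)\,\vec M_{\vec y}(s)+O(r^{-4}\ln r).
\]
The remainder is analytic in $s$ and its bound is uniform on the disc. By Cauchy's
estimate, its derivative at $s=0$ is of the same order. Equation~\eqref{eq:deriv}
now gives Eq.~\eqref{eq:quenched}, which completes the derivation.

\subsection{Stiff versus inactive layers}
Equation~\eqref{eq:law} separates two causes of a small strain amplitude. In
thermal equilibrium, $\Sigma(\vec r)=\E(\vec r)$ everywhere. Then $\B=\A$ and
$\chi=m$, and the tail coefficient is $m^2\Tw$. Roughness and stiffening rescale
the tail but cannot make it negative.

Consider instead a flat wall and uniform moduli, with an activity profile
$\Sigma(z)=\phi(z)\Sigma$, where $\chib=1$ and $\phi=1$ above the layer.
Integrating the equation for $\vec W_{\vec x}$ over the plane gives
$M_x(s)=1-s\phi_h+O(s^2)$, where $\phi_h=\int\rho(z-h)\phi(z)\,dz$. Thus $m=1$ and
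$\chi=\phi_h$, and the tail coefficient is $\Tw-(2+1/\kappa)(1-\phi_h)$. It is
negative if and only if
\begin{equation}
\phi_h<1-\frac{\kappa\,\Tw}{2\kappa+1}.
\label{eq:sign}
\end{equation}
At $\nu=1/4$, the threshold is $7/32$ for aligned events and $11/24$ for randomly
oriented ones. Below it, remote events in the bulk dominate, and distant strains
within the layer are anticorrelated on angular average.

\section{Summary and conclusion}

Wall effects on non-affine strain correlations have been determined exactly for an
elastic solid with independent sources. The enhancement seen in MD
simulations~\cite{HEV} corresponds in this model to a crossover in $r/h$ between
two $1/r^3$ tails. Their ratio is two for any type of event in an incompressible
solid. It lies between $1.9$ and $7/3$ for mixtures of aligned, randomly oriented
and thermal sources at all $0\le\nu\le1/2$. For these sources, elasticity also
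lowers the amplitude, and Eq.~\eqref{eq:sum} connects the two effects. Roughness
and heterogeneity within a layer of finite thickness can change the coefficient of
the tail, according to Eq.~\eqref{eq:law}, but cannot produce a slower decay.

The results rest on linear elasticity and on Eq.~\eqref{eq:noise}. They do not
cover avalanches as large as the separation under study, or separations comparable
to the distance to a second wall, and no fit to simulation data has been made here.
Since $m$ and $\chi$ are accessible in particle simulations,
Eqs.~\eqref{eq:law} and~\eqref{eq:sign} offer a direct test of how far a sheared
glass near a wall can be regarded as a superposition of independent events.

\end{document}
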